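\documentclass[12pt, a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\jj}{{\mathbb{J}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf A new class of orthogonal complex structures:\\ singular sets of dimension less than three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent One of the main geometric applications of slice regular functions is the search for orthogonal complex structures on $\mathbb{H}\setminus\Lambda$, where $\Lambda$ is a small closed set of quaternions. There are two standard examples: the constant structures, and the structure on $\mathbb{H}\setminus\mathbb{R}$ on which slice regularity is based. Apart from these and their conformal images, the known constructions require $\Lambda$ to have dimension at least three. We show that dimension three is not necessary. There exists $s<3$ such that the orthogonal complex structures defined off closed sets of zero $s$-dimensional Hausdorff measure approximate every measurable orthogonal almost complex structure. The proof starts from an explicit model that lowers the $L^1$ norm of the Nijenhuis tensor. It then turns approximate solutions into exact ones by means of a nonlinear theorem of Runge type.
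\end{abstract}

\section{Introduction}\label{sectionintroduction}

We write $\hh$ for the algebra of quaternions, $1,i,j,k$ for its usual basis and $\s=\{q\in\hh : q^2=-1\}$ for the sphere of imaginary units. Every $I\in\s$ determines a complex plane $L_I=\rr+I\rr$. Following Gentili and Struppa \cite{advances}, a quaternion-valued function is called \emph{(slice) regular} when its restriction to each $L_I$ is annihilated by $\frac{\partial}{\partial x}+I\frac{\partial}{\partial y}$.

Stoppato \cite{expansion} showed that a regular function on a symmetric slice domain expands, in a Euclidean neighborhood of each point $q_0=x_0+Iy_0$, as
$$f(q)=\sum_{n\in\nn}[(q-x_0)^2+y_0^2]^n[A_{2n}+(q-q_0)A_{2n+1}],$$
and that its differential at $q_0$ is $v\mapsto vA_1+(q_0v-v\bar q_0)A_2$. This linear map commutes with left multiplication by $I$, a fact that links regular functions to the following objects.

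\begin{definition}
An \emph{orthogonal almost complex structure} on an open set $\Omega\subseteq\hh$ is a map $J:\Omega\to\s$, acting on the tangent vectors at $q$ by $v\mapsto J(q)v$. If it is of class $C^1$ and integrable, it is called an \emph{orthogonal complex structure}, or \emph{OCS}.
\end{definition}

Constant maps are OCSs. So is the map $\jj(q)=Im(q)/|Im(q)|$ on $\hh\setminus\rr$. Let us call \emph{standard} the images of the constant structures and of $\pm\jj$ under orientation preserving conformal transformations. The next result is due to Salamon and Viaclovsky \cite{viaclovsky}, and it extends a theorem of Wood \cite{wood}. We denote by $\mathcal H^s$ the $s$-dimensional Hausdorff measure.

\begin{theorem}\label{liouville}
Let $\Lambda\subset\hh$ be a closed set with $\mathcal H^1(\Lambda)=0$, a straight line or a round circle. Then every OCS on $\hh\setminus\Lambda$ is standard.
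\end{theorem}

Gentili, Salamon and Stoppato \cite{twistor} raised the problem of deciding, for other closed sets $\Lambda$, whether further structures exist on $\hh\setminus\Lambda$, and of classifying them. From the formula for the differential they deduced that an injective regular function pushes $\jj$ forward to an OCS. With this tool they treated the case of a parabola, and found that a three-dimensional solid paraboloid has to be removed along with the curve. The method was developed in \cite{altavilla,altavillasarfatti}, and more results on removable singularities can be found in \cite{chirka}.

Dimension three appears in the algebraic constructions as well. The graph of an OCS is a complex surface in the twistor space $\mathbb{CP}^3$, and the standard structures correspond to planes and to certain quadrics. A nonsingular algebraic surface of degree greater than two cannot produce a single-valued OCS unless a set of dimension at least three is removed (this is theorem 14.4 in the first arXiv version of \cite{viaclovsky}, as recalled in the introduction of \cite{twistor}). To our knowledge, no nonstandard OCS was known on the complement of a closed set of dimension less than three. Since sets with $\mathcal H^3(\Lambda)=0$ are removable for bounded holomorphic functions on $\cc^2$, one might expect theorem \ref{liouville} to hold for all of them. Our main result says that these sets allow, instead, the greatest possible freedom.

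\begin{theorem}\label{main}
There exists a number $s<3$ with the following property. Let $K_1,\ldots,K_n\subset\hh$ be disjoint compact convex sets, let $I_1,\ldots,I_n\in\s$ and let $\varepsilon>0$. Then there exist a closed set $\Lambda\subset\hh\setminus\bigcup_l K_l$ with $\mathcal H^s(\Lambda)=0$ and a real analytic OCS $J$ on $\hh\setminus\Lambda$ such that
$$|J-I_l|<\varepsilon\quad\text{on } K_l,\qquad l=1,\ldots,n.$$
Moreover, the graph of $J$ is not contained in any algebraic surface. In particular, $J$ is not standard.
\end{theorem}

A set of dimension less than three does not disconnect any open ball. Hence the prescribed values are all approximated by a single analytic structure on a connected dense open set.

\begin{corollary}\label{density}
Every measurable map $\hh\to\s$ is the almost everywhere limit of a sequence of real analytic OCSs, each defined on the complement of a closed set of Hausdorff dimension at most $s$.
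\end{corollary}

The number $s$ given by the proof is very close to $3$. We do not determine the smallest possible dimension of $\Lambda$ for a nonstandard structure.

In section \ref{sectiondefect} we express in complex coordinates the \emph{defect} $N_J$, a multiple of the norm of the Nijenhuis tensor of $J$. The linearized integrability condition is the equation $\bar\partial\mu=0$. For this linear equation, every smoothing of the pole $1/z$ satisfies $\int_\cc|\bar\partial\mu|\geq\pi$. In section \ref{sectionmodel} we show that in the nonlinear setting a pole can be smoothed at a cost strictly smaller than $\pi$.

The gain is small, but the Euclidean group permits us to use it at every point and in every direction. In section \ref{sectionreducing} we repeat it across many scales and obtain structures with $|\nabla J|\leq1/\rho$ and $\int N_J=O(\rho^\gamma)$ as $\rho\to0$, for a fixed $\gamma>0$.

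In section \ref{sectionconcentrating} we make the defect smaller than every power of $\rho$ outside a thin set. In section \ref{sectionremoving} we remove it altogether outside a slightly larger set, without creating singularities on a given compact set. This last requirement is what makes the final set $\Lambda$ closed. The proofs are completed in section \ref{sectionconstruction}, where we also approximate the structures induced by regular functions.

Several of the tools have known sources. The repeated insertion of a periodic model goes back to Nash \cite{nash}, and the accumulation of a small second order gain is in the spirit of Wolff's counterexamples \cite{wolff}. Our model is built from the Cauchy transform of an ellipse and from the complex Burgers equation, both familiar in the study of random matrices \cite{sommers,voiculescu}. Section \ref{sectionconcentrating} uses a weighted Cauchy kernel as in \cite{berndtsson}, and the Weierstrass sigma function as in \cite{seip}. The use of rational convexity in section \ref{sectionremoving} is inspired by \cite{duval}. For the different problem of making the Nijenhuis tensor small when the metric is free to vary, see \cite{evans}.

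\section{Measuring the lack of integrability}\label{sectiondefect}

The tangent plane to $\s$ at $I$ is a complex line under left multiplication by $I$. It is known that a $C^1$ map $J:\Omega\to\s$ is integrable if and only if $dJ(Jv)=J\,dJ(v)$ for all tangent vectors $v$ (see \cite{twistor,viaclovsky}). We will use the coordinates of those two papers.

Set $\cc=L_i$ and $q=z_1+z_2j$, and let $\partial_1,\partial_2,\bar\partial_1,\bar\partial_2$ be the derivations with respect to $z_1,z_2,\bar z_1,\bar z_2$. Where $J\neq-i$, there is a unique complex-valued function $\mu$ such that
$$J=(1+\mu j)^{-1}\,i\,(1+\mu j).$$
We call it the \emph{coordinate} of $J$. It comes from a holomorphic stereographic projection of $\s$, in which the round metric is $2|d\mu|/(1+|\mu|^2)$. The forms of type $(1,0)$ for $J$ are spanned by the two complex components of $(1+\mu j)\,dq$, namely
$$\omega_1=dz_1-\mu\,d\bar z_2,\qquad\omega_2=dz_2+\mu\,d\bar z_1.$$
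The vectors of type $(0,1)$ are therefore spanned by $\bar\partial_1-\mu\partial_2$ and $\bar\partial_2+\mu\partial_1$. These two vectors are orthogonal, and their common length is proportional to $(1+|\mu|^2)^{1/2}$. Let us set
$$T_1(\mu)=\bar\partial_1\mu-\mu\,\partial_2\mu,\qquad T_2(\mu)=\bar\partial_2\mu+\mu\,\partial_1\mu.$$

\begin{definition}
The \emph{defect} $N_J$ of $J$ is the Euclidean norm of the linear map $v\mapsto dJ(v)+J\,dJ(Jv)$, multiplied by the constant for which
\begin{equation}\label{defect}
N_J=\frac{\left(|T_1(\mu)|^2+|T_2(\mu)|^2\right)^{1/2}}{(1+|\mu|^2)^{3/2}}.
\end{equation}
\end{definition}

Thus $J$ is an OCS exactly when $N_J\equiv0$. We have $N_J\leq|\nabla J|$. If $J$ is smooth then $N_J$ is locally Lipschitz, with $|\nabla N_J|\leq C(|\nabla^2J|+|\nabla J|^2)$. Here and below, $C$ denotes a positive constant that may change from line to line.

By a \emph{motion} we mean a map $q\mapsto aqb+c$ with $|a|=|b|=1$. It carries $J$ to the structure whose value at $aqb+c$ is $aJ(q)a^{-1}$, and it preserves the defect.

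\begin{remark}\label{normalform}
Given $J$ and a point, we can apply a motion so that the point becomes the origin and
$$\mu(0)=0,\qquad\bar\partial_1\mu(0)=N_J(0),\qquad\bar\partial_2\mu(0)=0.$$
Indeed, we choose $a$ so that $J(0)=i$. The right multiplications by unit quaternions do not change the values of $J$ and they act on $\cc^2$ as the group $SU(2)$, which is transitive on the $(0,1)$-covectors of a given length.
\end{remark}

Where $J\neq-i$, we define maps $\Phi_J$ into $\cc^2=\hh$ and $\Gamma_J$ into $\cc^3$ by
$$\Phi_J(q)=(1+\mu(q)j)\,q=(w_1,w_2),\qquad\Gamma_J(q)=(\Phi_J(q),\mu(q)),$$
so that $w_1=z_1-\mu\bar z_2$ and $w_2=z_2+\mu\bar z_1$. The map $\Gamma_J$ is a section of the projection
$$\varpi:\cc^3\to\hh,\qquad\varpi(w,\mu)=(1+\mu j)^{-1}w.$$
Its image is the \emph{graph} of $J$, seen in an affine chart of the twistor space. Setting $\vartheta=T_1(\mu)\,d\bar z_1+T_2(\mu)\,d\bar z_2$, we have $d\mu=\partial_1\mu\;\omega_1+\partial_2\mu\;\omega_2+\vartheta$. Since $dw_1=\omega_1-\bar z_2\,d\mu$ and $dw_2=\omega_2+\bar z_1\,d\mu$, we get
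\begin{equation}\label{jacobian}
\begin{pmatrix}dw_1\\dw_2\end{pmatrix}=
\begin{pmatrix}1-\bar z_2\partial_1\mu&-\bar z_2\partial_2\mu\\ \bar z_1\partial_1\mu&1+\bar z_1\partial_2\mu\end{pmatrix}
\begin{pmatrix}\omega_1\\ \omega_2\end{pmatrix}+
\begin{pmatrix}-\bar z_2\\ \bar z_1\end{pmatrix}\vartheta.
\end{equation}
The square matrix has determinant $D_J=1-\bar z_2\partial_1\mu+\bar z_1\partial_2\mu$, and
\begin{equation}\label{hodograph}
D_J\,d\mu=\partial_1\mu\,dw_1+\partial_2\mu\,dw_2+\vartheta.
\end{equation}

\begin{lemma}\label{graph}
Let $J$ be of class $C^1$, with $J\neq-i$.
\begin{enumerate}
\item $J$ is an OCS if and only if its graph is a complex surface. In this case $J$ is real analytic, and $\Phi_J$ has invertible differential exactly where $D_J\neq0$.
\item If $|q|\leq1$ and $|\mu|+|\nabla\mu|$ is smaller than an absolute constant, then locally $\mu=g\circ\Phi_J$ for a function $g$ with
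$$C^{-1}N_J\leq|\bar\partial g|\circ\Phi_J\leq CN_J.$$
\end{enumerate}
\end{lemma}

\begin{proof}
A tangent space of the graph is complex if and only if $dw_1,dw_2,d\mu$ are linearly dependent on it. This means that $d\mu$ is a combination of $\omega_1,\omega_2$, that is, $\vartheta=0$. A $C^1$ submanifold with complex tangent spaces is analytic, and so is $\varpi$. The first statement now follows from \eqref{jacobian}.

In the second statement, $d\Phi_J$ is close to the identity and $D_J$ is close to $1$. It suffices to take the $(0,1)$-part of \eqref{hodograph} with respect to the coordinates $w_1,w_2$.
\end{proof}

\section{A new way of smoothing a pole}\label{sectionmodel}

Let $V(z,t)$ be a complex-valued function on $\cc\times\rr$. The structure with coordinate $V(z_1,z_2+\bar z_2)$ has defect
$$N_V=\frac{\left(|V_{\bar z}-VV_t|^2+|V_t+VV_z|^2\right)^{1/2}}{(1+|V|^2)^{3/2}}.$$
If $V$ is periodic in $t$ and equals $1/z$ for large $|z|$, then the mean over $t$ of $\int_\cc(V_{\bar z}-VV_t)\,dA$ is $\pi$. The denominator of $N_V$ lowers this value, while the term $V_t+VV_z$ raises it. The next lemma compares the two effects for functions of small amplitude.

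\begin{lemma}\label{secondorder}
There exists a Lipschitz function $U:\cc\times\rr\to\cc$, of period $4$ in $t$, with the following properties.
\begin{enumerate}
\item The function $\beta=U_{\bar z}$ is real, $\beta\geq\frac12(1+|z|^2)^{-3/2}$ almost everywhere, and $\int_\cc\beta\,dA=2\pi$ for all $t$.
\item As $z\to\infty$, the function $U-2/z$ is $O(|z|^{-2})$ and its first derivatives are $O(|z|^{-3})$, uniformly in $t$.
\item $\int_{-1}^3\mathcal E(t)\,dt<0$, where
$$\mathcal E(t)=\int_\cc\left(\frac{|U_t+UU_z|^2}{2\beta}-\frac32|U|^2\beta\right)dA.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\delta<1$. The constants in this proof do not depend on $\delta$. Define two Lipschitz functions of period $4$ by
$$\kappa(t)=\begin{cases}t&|t|\leq1\\2-t&1\leq t\leq3,\end{cases}\qquad
v(t)=\begin{cases}\frac32\max\{|t|,\delta\}&|t|\leq1\\ \frac32&1\leq t\leq3.\end{cases}$$
Then $|\kappa|\leq\frac23v$. The ellipse $E_t=\{v\bar\xi+\kappa\xi:|\xi|^2\leq1/v\}$ has area $\pi(v^2-\kappa^2)/v$. The map $\xi\mapsto1/\xi+\kappa\xi$ sends $\{0<|\xi|^2<1/v\}$ conformally onto $\cc\setminus E_t$. Let $G(z,t)$ be the solution with $|G|^2\leq1/v$ of
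$$z=v\bar G+\kappa G\quad(z\in E_t),\qquad z=1/G+\kappa G\quad(z\notin E_t).$$
The two definitions agree on $\partial E_t$. Inside the ellipse,
$$G=\frac{v\bar z-\kappa z}{v^2-\kappa^2},$$
so that $G_{\bar z}$ is comparable to $1/v$ and has integral $\pi$ over $E_t$. Outside the ellipse, $|\kappa G^2|\leq\frac23$ and
\begin{equation}\label{outside}
G_{\bar z}=0,\qquad G_z=\frac{-G^2}{1-\kappa G^2},\qquad G_t=-\kappa'\,GG_z.
\end{equation}
Setting $\varsigma=\sqrt v+|z|$, we obtain in both regions
\begin{equation}\label{boundsG}
|G|\leq C\varsigma^{-1},\qquad|G_z|\leq C\varsigma^{-2},\qquad|G_t|\leq C\varsigma^{-3}.
\end{equation}

Let
$$H(z)=\frac{1-(1+|z|^2)^{-1/2}}{z},\qquad U=G+H.$$
The function $H$ is smooth and $H_{\bar z}=\frac12(1+|z|^2)^{-3/2}$ has integral $\pi$. Properties 1 and 2 follow. Furthermore, $|H|\leq C|z|(1+|z|)^{-2}$ and $|H_z|\leq C(1+|z|)^{-2}$. Hence
$$U_t+UU_z=G_t+GG_z+Y,\qquad|Y|\leq C\varsigma^{-1}(1+|z|)^{-2}.$$

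If $1<t<3$, these estimates give $\mathcal E(t)\leq C$. If $|t|<1$, then $G_t+GG_z=0$ outside $E_t$ by \eqref{outside}. The contribution of $\cc\setminus E_t$ to $\mathcal E(t)$ is then at most
$$C\int_\cc\frac{dA}{\varsigma^2(1+|z|)}\leq C(1+|\log v|),$$
whose integral over $|t|<1$ is bounded independently of $\delta$.

It remains to consider the contribution of $E_t$. For $|t|<\delta$ it is at most $C/\delta$, by \eqref{boundsG}. For $\delta<|t|<1$ we have, in $E_t$,
$$G=\frac{6\bar z}{5|t|}-\frac{4z}{5t},\qquad G_t+GG_z=-\frac{9}{5t}\,G,\qquad|G_t+GG_z|=\frac32|G|\,G_{\bar z}.$$
Since $\beta\geq G_{\bar z}$, $|Y|\leq Cv^{-1/2}$ and $|GH|\leq C$, the integrand of $\mathcal E(t)$ is bounded above in $E_t$ by
$$\left(\frac98-\frac32\right)|G|^2G_{\bar z}+\frac Cv.$$
The function $G$ maps $E_t$ linearly onto the disk of radius $v^{-1/2}$, so the mean of $|G|^2$ on $E_t$ is $\frac1{2v}=\frac1{3|t|}$. The contribution of $E_t$ is therefore at most $-\frac{\pi}{8|t|}+C$. Altogether,
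$$\int_{-1}^3\mathcal E(t)\,dt\leq-\frac\pi4\log\frac1\delta+C,$$
which is negative for small $\delta$.
\end{proof}

\begin{proposition}\label{model}
There exist $\theta\in(0,1)$ and a smooth function $V:\cc\times\rr\to\cc$, periodic in $t$ and equal to $1/z$ for all large $|z|$, such that the mean over $t$ of $\int_\cc N_V\,dA$ is at most $\theta\pi$.
\end{proposition}

\begin{proof}
Fix $U$ as in the lemma and set $V^\lambda(z,t)=\lambda U(\lambda z,\lambda^2t)$ for $0<\lambda<1$. By a change of variables, the mean of $\int_\cc N_{V^\lambda}\,dA$ equals the mean of $\int_\cc F_\lambda\,dA$, where
$$F_\lambda=\frac{\left(|\beta-\lambda^2UU_t|^2+\lambda^2|U_t+UU_z|^2\right)^{1/2}}{(1+\lambda^2|U|^2)^{3/2}}.$$
As $\lambda\to0$, we have almost everywhere
$$\frac{F_\lambda-\beta}{\lambda^2}\longrightarrow-Re(UU_t)+\frac{|U_t+UU_z|^2}{2\beta}-\frac32|U|^2\beta.$$
The quotient is dominated by $|UU_t|+|U_t+UU_z|^2/\beta+\frac32|U|^2\beta$, which is integrable over $\cc\times[-1,3]$ by properties 1 and 2. The term $UU_t$ has zero integral over a period. By property 3, the mean of $\int_\cc N_{V^\lambda}\,dA$ is strictly smaller than $2\pi$ for some $\lambda$, which we now fix.

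By property 2, interpolating between $V^\lambda$ and $2/z$ in the annulus $R<|z|<2R$, and using $2/z$ beyond it, changes this mean by $O(1/R)$. We then convolve with a narrow mollifier that is radial in $z$. This leaves $2/z$ unchanged for large $|z|$, and it changes the mean by as little as we wish, by bounded convergence. We obtain a smooth periodic function $\tilde V$, equal to $2/z$ for large $|z|$, whose mean is still smaller than $2\pi$. The function $V(z,t)=\tilde V(2z,2t)$ has the desired properties.
\end{proof}

\section{Reducing the defect}\label{sectionreducing}

From now on $V$ and $\theta$ are fixed. We say that a closed cube $Q\subset\hh$ of side $r$ is \emph{adapted} to a smooth structure $J$ if $|\nabla^nJ|\leq r^{-n}$ on $Q$ for $n=1,2,3$. In this case we set
$$e_J(Q)=r^{-3}\int_QN_J\in[0,1].$$
Both notions are invariant under dilations. We write $|A|$ for the volume of a set $A\subset\hh$.

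\begin{lemma}\label{step}
There exist constants $c_1,\eta,\gamma\in(0,1)$ with $24\gamma\leq\eta$ such that the following holds. Let $Q$ be a cube of side $r$ adapted to $J$, with $e=e_J(Q)>0$. Then there exist a smooth structure $J'$, equal to $J$ near $\partial Q$, and a partition of $Q$ into cubes $Q'$ adapted to $J'$, of a common side $r'\in[c_1e^{24}r,\,r/2]$, such that
\begin{equation}\label{monotone}
\sum_{Q'}(r')^{3-\gamma}\,e_{J'}(Q')^{1-\eta}\leq r^{3-\gamma}e^{1-\eta}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $r=1$. The constants $C$ in this proof depend only on $V$. Let $h$ be the reciprocal of a large integer, to be chosen at the end, and set $m=h^6$. We divide $Q$ into cubes $S$ of side $h$, and we denote by $\nu=\nu_S\leq1$ the value of $N_J$ at the center of $S$. Then
\begin{equation}\label{riemann}
\sum_S\nu_S|S|\leq e+Ch.
\end{equation}

\emph{Construction of $J'$.} If $\nu<h^2$, we leave $J$ unchanged on $S$. Otherwise, we use the coordinates of remark \ref{normalform} at the center of $S$. On $S$ we then have
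$$\mu=O(h),\qquad\nabla\mu=O(1),\qquad\bar\partial_1\mu=\nu+O(h),\qquad\bar\partial_2\mu=O(h).$$
Let $\ell=(\pi m/\nu)^{1/2}$, so that $h^3\leq\ell\leq2h^2$. Let $\zeta$ be the Weierstrass zeta function of the lattice $\zz[i]$, and recall that $\zeta(\xi)-\pi\bar\xi$ is doubly periodic. If $a$ is a point of $\ell\,\zz[i]$ nearest to $z_1$, we set $d=|z_1-a|$, $\xi=(z_1-a)/\ell$ and
$$W=V\left(\frac{z_1-a}m,\frac{z_2+\bar z_2}m\right),\qquad Z=\frac m\ell\left(\zeta(\xi)-\frac1\xi-\pi\bar\xi\right).$$
The sum $W+Z$ equals $\frac m\ell(\zeta(\xi)-\pi\bar\xi)$ for $d\geq Cm$. Hence it is smooth on $\hh$ when $h$ is small. In each cell of the lattice,
$$\bar\partial_1Z=-\nu,\qquad|\nabla^nZ|\leq\frac{Cm}{\ell^{n+1}},\qquad|\nabla^nW|\leq\frac{Cm}{(m+d)^{n+1}}\qquad(0\leq n\leq3).$$
Let $\chi$ be a smooth function with values in $[0,1]$, supported in the interior of $S$ and equal to $1$ at distance at least $h^{3/2}$ from $\partial S$, with $|\nabla^n\chi|\leq Ch^{-3n/2}$. We define $J'$ on $S$ as the structure with coordinate
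$$\mu'=\mu+\chi(W+Z).$$
Then $|\nabla^nJ'|\leq Cm^{-n}$ for $n=1,2,3$. Thus there is a fixed integer $n_1\geq2$ such that the cubes $Q'$ of side $r'=m/n_1$ that partition the cubes $S$ are adapted to $J'$.

\emph{The new defect.} We have $\mu'=b+\chi W$, where $b=\mu+\chi Z$ satisfies $b=O(h)$ and $\nabla b=O(1)$ in each cell. Let $F$ be the defect of the structure with coordinate $W$, and set $F^*=m^2(m+d)^{-3}$. Since $W=m/(z_1-a)$ for $d\geq Cm$, each of the functions $F$, $|\bar\partial W|$ and $|W||\nabla W|$ is at most $CF^*$.

At distance greater than $h^{3/2}$ from $\partial S$ we have $\bar\partial b=O(h)$, and formula \eqref{defect} gives
$$N_{J'}\leq F+C\left(h+h|\nabla W|+|W|\right).$$
In the remaining layer, the same formula gives
$$N_{J'}\leq C\left(1+F^*+h|\nabla W|+h^{-3/2}|W|\right).$$
The functions on the right are periodic on $\hh$, with a period box of diameter $O(h^2)$. Their means satisfy
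$$\langle F\rangle\leq\frac{\theta\pi m}{\ell^2}=\theta\nu,\qquad\langle F^*\rangle\leq C,\qquad\langle|\nabla W|\rangle\leq C\log\frac1h,\qquad\langle|W|\rangle\leq Ch^3,$$
the first by proposition \ref{model}. The boxes that meet $S$ have total volume at most $(1+Ch)|S|$. Those that meet the layer have total volume at most $Ch^{1/2}|S|$. Let us set $F=0$ on the unchanged cubes $S$, where $N_J=O(h)$. Using \eqref{riemann}, we conclude that $N_{J'}\leq F+E$ on $Q$, where $E\geq0$ and
\begin{equation}\label{FE}
\int_QF\leq\theta(e+Ch),\qquad\int_QE\leq Ch^{1/2}.
\end{equation}

\emph{Choice of the constants.} Set $F_{Q'}=(r')^{-3}\int_{Q'}F$ and $E_{Q'}=(r')^{-3}\int_{Q'}E$. The values of $F^*$ on each $Q'$ are comparable to one another. Hence, for each modified cube $S$,
$$\sum_{Q'\subset S}(r')^3F_{Q'}^{3/4}\leq\frac Cm\int_S\left(1+\frac dm\right)^{-9/4}\leq\frac{Cm}{\ell^2}|S|\leq C\nu_S|S|.$$
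Let $0<\eta\leq1/26$. Since $1-\eta=(1-4\eta)+4\eta\cdot\frac34$, H\"older's inequality, \eqref{riemann} and \eqref{FE} yield
$$\sum_{Q'}(r')^3F_{Q'}^{1-\eta}\leq\theta^{1-4\eta}C^{4\eta}(e+Ch).$$
Since $\sum_{Q'}(r')^3=1/r'$, they also yield
$$\sum_{Q'}(r')^3E_{Q'}^{1-\eta}\leq(Ch^{1/2})^{1-\eta}(r')^{-\eta}\leq Ch^{1/4}.$$
We fix $\eta$ so small that $\theta^{1-4\eta}C^{4\eta}<1$. We then take $h\in[\frac12c_0e^4,c_0e^4]$, where $c_0$ is a constant so small that
$$\sum_{Q'}(r')^3e_{J'}(Q')^{1-\eta}\leq\sum_{Q'}(r')^3\left(F_{Q'}^{1-\eta}+E_{Q'}^{1-\eta}\right)\leq\theta'e$$
with a fixed $\theta'<1$. Now $r'\geq c_1e^{24}$ with $c_1=(c_0/2)^6/n_1$. The left side of \eqref{monotone} is therefore at most $c_1^{-\gamma}\theta'e^{1-24\gamma}$. It suffices to choose $\gamma>0$ with $24\gamma\leq\eta$ and $c_1^{-\gamma}\theta'\leq1$.
\end{proof}

\begin{theorem}\label{reduction}
Let $J:\hh\to\s$ be smooth and constant outside a compact set, and let $O$ be an open neighborhood of $\supp N_J$. For every sufficiently small $\rho>0$ there exists a smooth $J':\hh\to\s$, equal to $J$ outside $O$, such that
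$$|\nabla^nJ'|\leq\rho^{-n}\quad(n=1,2,3),\qquad\int_\hh N_{J'}\leq C\rho^\gamma,$$
where $C$ does not depend on $\rho$.
\end{theorem}

\begin{proof}
We tile $\hh$ with equal cubes adapted to $J$, so small that those meeting $\supp N_J$ lie in $O$. Let $\rho$ be smaller than their side. Whenever a cube of the current tiling satisfies $c_1e^{24}r\geq\rho$, we apply lemma \ref{step} to it. The sides never become smaller than $\rho$, so the process ends after finitely many steps, with a structure $J'$ that satisfies the bounds on the derivatives.

By \eqref{monotone}, the sum of $r^{3-\gamma}e^{1-\eta}$ over the tiling never increases. Its initial value is finite and independent of $\rho$. Every final cube has $r^\gamma e^\eta\leq(re^{24})^\gamma\leq(\rho/c_1)^\gamma$. Hence
$$\int_\hh N_{J'}=\sum r^3e\leq(\rho/c_1)^\gamma\sum r^{3-\gamma}e^{1-\eta}\leq C\rho^\gamma.$$
\end{proof}

\section{Concentrating the defect}\label{sectionconcentrating}

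The exponent in theorem \ref{main} will be
$$s=3-\gamma/32.$$
In this section and in the next, the objects we construct depend on a parameter $\rho\to0$, while the constants $C$ do not. A quantity is called \emph{moderate} if it is $O(\rho^{-n})$ for some $n$, and \emph{negligible} if it is $O(\rho^n)$ for every $n$. For functions, these bounds are meant to be uniform.

We write $A[r]$ for the closed $r$-neighborhood of a set $A$. If $\mathcal B$ is a finite family of closed balls, we write $\|\mathcal B\|_a$ for the sum of the $a$th powers of their radii.

\begin{remark}\label{covering}
Let $A\subset\hh$ be bounded. By choosing a maximal family of disjoint balls of radius $r$ with centers in $A$, we see that $A$ is covered by at most $Cr^{-4}|A[r]|$ balls of radius $2r$ with centers in $A$. In particular, $|A[3r]|\leq C|A[r]|$.
\end{remark}

We first need a way of replacing a smooth function by a meromorphic one, with an error controlled locally by its $\bar\partial$.

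\begin{lemma}\label{kernel}
There exists a finite positive measure $\lambda$ on $\cc^2$, with $\lambda\{|x|>T\}\leq Ce^{-T^2}$ for all $T>0$, that has the following property. Let $\ell>0$, let $y\in\cc^2$ and set $d_l(w)=\dist(w_l/\ell-y_l,\zz[i])$ for $l=1,2$. For every $f\in C_c^\infty(\cc^2)$ there exists a function $\tilde f$, holomorphic where $d_1d_2>0$, such that
$$|\tilde f(w)-f(w)|\leq\frac{\ell}{d_1(w)d_2(w)}\int|\bar\partial f(w-\ell x)|\,d\lambda(x).$$
\end{lemma}

\begin{proof}
We may assume $\ell=1$ and $y=0$. Let $\sigma$ be the Weierstrass sigma function of $\zz[i]$. The function $|\sigma(w)|e^{-\pi|w|^2/2}$ is doubly periodic, hence comparable to $\dist(w,\zz[i])$. For $w\in\cc\setminus\zz[i]$ and $\xi\in\cc$, the kernel
$$\mathcal K(w,\xi)=\frac{\sigma(\xi)}{\sigma(w)}e^{\pi(w-\xi)\bar\xi}$$
satisfies $\mathcal K(w,w)=1$, $\partial_{\bar\xi}\mathcal K=\pi(w-\xi)\mathcal K$ and
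$$|\mathcal K(w,\xi)|\leq\frac{Ce^{-\pi|w-\xi|^2/2}}{\dist(w,\zz[i])}.$$
For $\varphi\in C_c^\infty(\cc)$, the Cauchy--Pompeiu formula applied to $\mathcal K(w,\cdot)\varphi$ gives $\varphi=P\varphi+S\bar\partial\varphi$, where
$$P\varphi(w)=\int_\cc\mathcal K(w,\xi)\varphi(\xi)\,dA,\qquad S\varphi(w)=\frac1\pi\int_\cc\frac{\mathcal K(w,\xi)\varphi(\xi)}{w-\xi}\,dA.$$
Let $P_l,S_l$ denote these operators acting on the $l$th variable. The function $\tilde f=P_1P_2f$ is holomorphic where $d_1d_2>0$, and
$$f-\tilde f=S_1\bar\partial_1f+P_1S_2\bar\partial_2f.$$
Since $d_2\leq1$, the estimate holds when $\lambda$ is a multiple of
$$\frac{e^{-\pi|x_1|^2/2}}{|x_1|}\,dA(x_1)\,\delta_0(x_2)+\frac{e^{-\pi|x|^2/2}}{|x_2|}\,dA(x_1)\,dA(x_2).$$
\end{proof}

\begin{theorem}\label{concentration}
Let $J$ and $O$ be as in theorem \ref{reduction}. For every sufficiently small $\rho>0$ there exist a smooth $J^*:\hh\to\s$, equal to $J$ outside $O$, and a finite family $\mathcal B$ of closed balls contained in $O$, such that:
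\begin{enumerate}
\item the derivatives of $J^*$ up to order three and the reciprocals of the radii are moderate;
\item $N_{J^*}$ is negligible outside the balls;
\item $\|\mathcal B\|_s\to0$ as $\rho\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set
$$\tau=\rho^{\gamma/122},\qquad R_p=\rho\,\tau^{3p+3},\qquad r_p=\tau^4R_p,$$
and let $p_0$ be the least integer with $\tau^{p_0-7}\leq\rho^2$. It does not depend on $\rho$. For $p=0,\ldots,p_0$ we will construct a smooth structure $J_p$, a bounded set $A_p$ and a finite family $\mathcal B_p$ of closed balls of radius at least $R_p$, such that:
\begin{itemize}
\item[(a)] $|\nabla^nJ_p|\leq C\tau^3R_p^{-1}r_p^{1-n}$ for $n=1,2,3$;
\item[(b)] $\int N_{J_p}\leq C\rho^\gamma$ and $\|\mathcal B_p\|_3\leq C\rho^{\gamma/2}$;
\item[(c)] $|A_p[r_p]|\leq C\tau^{4p}$;
\item[(d)] $N_{J_p}$ is negligible outside $A_p$ and the balls of $\mathcal B_p$.
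\end{itemize}
We take $J_0$ from theorem \ref{reduction}, applied to a neighborhood of $\supp N_J$ that is relatively compact in $O$. We set $A_0=\supp N_{J_0}$ and $\mathcal B_0=\emptyset$. Let us describe the passage from $p$ to $p+1$.

\emph{Selection of the cubes.} We tile $\hh$ with a grid of cubes of side $R_p$. By averaging over the translates of the grid, we may assume that the points of $A_p[3r_p]$ within distance $6r_p$ of the faces form a set of volume at most $C\tau^{4p+4}$.

Three kinds of cubes are left unchanged. First, those that meet a ball of $\mathcal B_p$: they are covered by the tripled balls. Second, those with $\int_QN_{J_p}>\tau^{61}R_p^3$: there are at most $C\rho^{\gamma/2}R_p^{-3}$ of them. We let $\mathcal B_{p+1}$ consist of the tripled balls and of the balls circumscribed about the cubes of the second kind. Third, we leave unchanged the cubes that do not meet $A_p$.

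Let $Q$ be any other cube. After a motion and a dilation, $Q$ is a unit cube centered at the origin and $J_p(0)=i$. In these coordinates $r_p$ and $r_{p+1}$ become $r=\tau^4$ and $r'=\tau^7$. We also set $\ell=\tau^5$. By (a), the coordinate $\mu$ of $J_p$ satisfies on $Q$
$$|\mu|\leq C\tau^3,\qquad|\nabla^n\mu|\leq C\tau^3r^{1-n}\quad(n=1,2,3).$$
The defect has integral at most $\tau^{61}$ and Lipschitz constant at most $C/r$ on $Q$. Hence $r^4(\max_QN_{J_p})^5\leq C\tau^{61}$, that is, $N_{J_p}\leq C\tau^9$.

The map $\Phi=\Phi_{J_p}$ differs from the identity by $O(\tau^3)$ in $C^1(Q)$. It is therefore a diffeomorphism onto its image, and it distorts distances by a factor tending to $1$. The function $g=\mu\circ\Phi^{-1}$ satisfies the same bounds as $\mu$. By lemma \ref{graph}, $|\bar\partial g|\circ\Phi$ is comparable to $N_{J_p}$.

\emph{Modification inside $Q$.} We choose three smooth functions with values in $[0,1]$. The function $\chi_0$ is supported in the interior of $\Phi(Q)$ and equals $1$ at distance at least $r$ from the complement. The function $\chi$ vanishes at distance at most $3r$ from the complement and equals $1$ at distance at least $4r$. Their derivatives of order $n$ are $O(r^{-n})$. Finally, for a vector $y$ to be chosen below, the function $\psi$ vanishes where $\min\{d_1,d_2\}\leq\tau^2$ and equals $1$ where $\min\{d_1,d_2\}\geq2\tau^2$. Since $\tau^2\ell=r'$, we may take its derivatives of order $n$ to be $O((r')^{-n})$.

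We apply lemma \ref{kernel} to $f=\chi_0g$ and set
$$u=\tilde f-g,\qquad\varphi=\chi\psi,\qquad g'=g+\varphi u.$$
Then
\begin{equation}\label{newdbar}
\bar\partial g'=(1-\varphi)\,\bar\partial g+u\,\bar\partial\varphi.
\end{equation}
The measure $\lambda\{|x|>r/\ell\}$ is negligible. Hence, on $(\supp\varphi)[r'/2]$,
\begin{equation}\label{boundu}
|u(w)|\leq\frac{\ell}{d_1d_2}\int_{|x|\leq r/\ell}|\bar\partial g(w-\ell x)|\,d\lambda(x)+\text{a negligible term}.
\end{equation}
In particular, $|u|\leq C\ell\tau^{-4}\tau^9=C\tau^3r'$ on this set.

Let $w_0\in\supp\varphi$ and let $g_0(w)=g(w_0)+\partial g(w_0)(w-w_0)$. On the ball of radius $r'/2$ about $w_0$ we have $|g-g_0|\leq C(\tau^9r'+(r')^2/r)\leq C\tau^3r'$. So the holomorphic function $\tilde f-g_0$ is $O(\tau^3r')$ on that ball. Its Cauchy estimates, along with the bounds for $g$ and $\bar\partial g$, give
\begin{equation}\label{derivativesu}
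|\nabla^n(\varphi u)|\leq C\tau^3(r')^{1-n}\qquad(n=0,1,2,3).
\end{equation}

Now let $\Psi(q)=\varpi(\Phi(q),g'(\Phi(q)))$. The difference between $\Psi$ and the identity is supported in the interior of $Q$ and obeys the bounds \eqref{derivativesu}. Hence $\Psi$ is a diffeomorphism of $Q$. We define $J_{p+1}$ on $Q$ as the structure with coordinate $g'\circ\Phi\circ\Psi^{-1}$. Then $\Phi_{J_{p+1}}=\Phi\circ\Psi^{-1}$, and lemma \ref{graph} shows that
\begin{equation}\label{newdefect}
N_{J_{p+1}}\leq C\,|\bar\partial g'|\circ\Phi\circ\Psi^{-1}.
\end{equation}
Property (a) for $p+1$ follows from \eqref{derivativesu}.

\emph{Choice of $y$.} Let us fix $w$ and average over $y\in\cc^2/\zz[i]^2$. The mean of $1/d_l$ is finite, and the part of it coming from $\{d_l\leq2\tau^2\}$ is $O(\tau^2)$. Since $\ell|\nabla\psi|\leq C\tau^{-2}$ and $\ell|\nabla\chi|\leq C$, the mean of $\ell|\nabla\varphi|/(d_1d_2)$ is bounded. By \eqref{boundu}, the mean of $\int|u||\nabla\varphi|$ is at most $C\int_QN_{J_p}$ plus a negligible term. Moreover, the mean volume of
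\begin{equation}\label{tubes}
\left\{q\in Q\cap A_p[3r]:\min\{d_1,d_2\}(\Phi(q))\leq5\tau^2\right\}
\end{equation}
is at most $C\tau^4|Q\cap A_p[3r]|$. We choose $y$ so that both bounds hold, with larger constants. Since the number of modified cubes is moderate, \eqref{newdbar} and \eqref{newdefect} prove (b) for $p+1$.

\emph{The new set.} We let $A_{p+1}$ be the union, over the modified cubes, of the sets of those $q\in Q\cap A_p[2r]$ for which
$$\dist(q,\partial Q)\leq5r\qquad\text{or}\qquad\min\{d_1,d_2\}(\Phi(q))\leq3\tau^2.$$
Each point of $A_{p+1}[r_{p+1}]$ lies either in one of the sets \eqref{tubes}, or in the part of $A_p[3r_p]$ within distance $6r_p$ of the faces. This proves (c).

To prove (d), let $q\in Q\setminus A_{p+1}$. The point $w=\Phi(\Psi^{-1}(q))$ is at distance $O(\tau^3r')$ from $\Phi(q)$. If $q\in A_p[2r]$, then $\varphi=1$ near $w$ and $\bar\partial g'(w)=0$. Otherwise $w$ is at distance greater than $r$ from $\Phi(Q\cap A_p)$. Since $Q$ does not meet the balls of $\mathcal B_p$, formulas \eqref{newdbar} and \eqref{boundu} show that $\bar\partial g'(w)$ is negligible. This completes the inductive step.

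\emph{Conclusion.} We set $J^*=J_{p_0}$. We obtain $\mathcal B$ by adding to $\mathcal B_{p_0}$ the balls of radius $2r_{p_0}$ that cover $A_{p_0}$ according to remark \ref{covering}. Then
$$\|\mathcal B\|_3\leq C\rho^{\gamma/2}+C\tau^{4p_0}/r_{p_0}=C\rho^{\gamma/2}+C\tau^{p_0-7}/\rho\leq C\rho^{\gamma/2}.$$
By the minimality of $p_0$, all the radii are at least $r_{p_0}\geq\rho^7\tau^{31}\geq\rho^8$. Hence
$$\|\mathcal B\|_s\leq\rho^{-\gamma/4}\|\mathcal B\|_3\leq C\rho^{\gamma/4}.$$
All the modified cubes and all the balls lie within distance $C\rho$ of $A_0$, so they are contained in $O$ when $\rho$ is small.
\end{proof}

\section{Removing the defect}\label{sectionremoving}

A compact set $G\subset\cc^3$ is \emph{rationally convex} if, for every $x\notin G$, some polynomial vanishes at $x$ and has no zeros in $G$. The following notion describes the data that we are able to extend.

\begin{definition}
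Let $J:\hh\to\s$ be smooth and let $K\subset\hh$ be compact and not empty. We call $(J,K)$ a \emph{Runge pair} if $J$ is integrable near $K$, if $J\neq-i$ and $D_J\neq0$ on $K$, and if $\Gamma_J(K)$ is rationally convex.
\end{definition}

We will use H\"ormander's estimate in the following form, a special case of \cite[th\'eor\`eme 4.1]{demailly} with weight $|\Phi|^2/R^2$.

\begin{theorem}\label{hormander}
Let $D$ be a complex surface with a smooth strictly plurisubharmonic exhaustion, and let $\Phi:D\to\cc^2$ be a local biholomorphism with $|\Phi|\leq R$. Give $D$ the metric pulled back by $\Phi$. For every smooth $\bar\partial$-closed $(0,1)$-form $f\in L^2$ there exists a smooth function $u$ with $\bar\partial u=f$ and $\|u\|_{L^2}\leq CR\,\|f\|_{L^2}$, where $C$ is an absolute constant.
\end{theorem}

The next lemma combines classical results, which can all be found in \cite{hormander}.

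\begin{lemma}\label{rational}
Let $P\not\equiv0$ be a polynomial and let $M=\{x\in\cc^3:|x|<2R,\ P(x)\neq0\}$. Let $\Xi$ be a continuous plurisubharmonic function on $M$ that tends to $+\infty$ at the zeros of $P$. Let $X$ be a closed complex submanifold of $\{\Xi<a\}$, contained in $\{|x|\leq3R/2\}$. Then, for every $a'<a$, the set $G=X\cap\{\Xi\leq a'\}$ is compact and rationally convex.
\end{lemma}

\begin{proof}
The open sets $M$ and $\{\Xi<a\}$ are pseudoconvex. The compact set $G_1=\{|x|\leq3R/2,\ \Xi\leq a'\}$ equals its plurisubharmonic hull in $M$, so it is holomorphically convex in $M$. If $x\in G_1\setminus X$, Cartan's theorems provide a holomorphic function on $\{\Xi<a\}$ that vanishes on $X$ and equals $1$ at $x$. By the Oka--Weil theorem, it can be approximated on $G_1$ by functions holomorphic on $M$. Thus, for every $x\in M\setminus G$, there is a holomorphic function $F$ on $M$ with $|F|<|F(x)|$ on $G$.

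The map $x\mapsto(x,1/P(x))$ embeds $M$ as a closed submanifold of $\{|x|<2R\}\times\cc$. By extending $F$ to this product and truncating its Taylor series, we may assume that $F=P'/P^n$ for a polynomial $P'$. Then $P'-F(x)P^n$ vanishes at $x$ and has no zeros in $G$. If $x\notin M$, we use $P$ itself or an affine function.
\end{proof}

We can now enlarge the compact set of a Runge pair until it fills a ball, up to a thin set.

\begin{theorem}\label{extension}
Let $(J,K)$ be a Runge pair, let $K[1]\subset B(0,b)$ and let $\varepsilon>0$. Then there exists a Runge pair $(J',K')$ such that:
\begin{enumerate}
\item $K$ lies in the interior of $K'$, and $\|J'-J\|_{C^1(K)}<\varepsilon$;
\item the points of $B(0,b)$ not interior to $K'$ are covered by a finite family $\mathcal B'$ of balls with $\|\mathcal B'\|_s<\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $J$ to be constant outside a compact set, after composing it with a smooth self-map of $\hh$ that is the identity on $B(0,b)$ and vanishes far from it. We fix $\delta\in(0,1/5)$ such that $N_J=0$, $J\neq-i$ and $D_J\neq0$ on $K[5\delta]$.

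\emph{Auxiliary polynomials.} Let $G=\Gamma_J(K)$ and
$$Y=\varpi^{-1}\{q:|q|\leq b+2,\ \dist(q,K)\geq\delta\}.$$
We claim that there exist polynomials $P_1,\ldots,P_n$ and $c>0$ such that, for all $x\in Y$ and $v\in\cc^3$,
\begin{equation}\label{spanning}
\sum_{l\,:\,\dist(P_l(x),P_l(G))>3c}|dP_l(x)v|^2\geq c|v|^2.
\end{equation}
Indeed, $|w|\leq(b+2)(1+|\mu|)$ on $Y$. For a small $c'>0$, the polynomials $\mu$, $\mu+c'w_1$ and $\mu+c'w_2$ therefore take care of all points of $Y$ outside a compact set. For any other $x^0\in Y$, we take a polynomial $P$ that vanishes at $x^0$ and has no zeros in $G$. For small $c'$, the three polynomials $P+c'(x_l-x_l^0)$ have the same two properties. Their differentials, together with that of $P$, span the dual of $\cc^3$. The claim follows by compactness. Let us set
$$\mathcal U=\{x:\dist(P_l(x),P_l(G))<c\text{ for all }l\}.$$

\emph{General position.} We apply theorem \ref{concentration} with $O=\hh\setminus K[4\delta]$, obtaining $J^*$ and $\mathcal B$. We are going to move them by a motion taken from a fixed neighborhood of the identity. We choose this neighborhood, independently of $\rho$, so that its elements displace the points of $B(0,b+4)$ by less than $\delta$ and carry $J$ to a structure $\tilde J$ such that
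\begin{equation}\label{smallmotion}
\|\tilde J-J\|_{C^1(K)}<\varepsilon/2,\qquad\Gamma_{\tilde J}(K)\subset\mathcal U,
\end{equation}
with $|\tilde J+i|$ and $|D_{\tilde J}|$ bounded below on $K[3\delta]$ by a fixed positive number.

We will use three times the following consequence of remark \ref{covering}. If $T\geq1$ is moderate and $|A[\tau/T]|\leq C\tau^2$, then $A$ is covered by balls centered in $A$ whose radii have sum of $s$th powers at most $CT^2\tau^{s-2}$. Since $s>2$, this tends to zero when $\tau$ is a high enough power of $\rho$.

First, for a fixed $q$, the unit quaternions $a$ with $|aJ^*(q)a^{-1}+i|\leq2\tau_1$ form a set of measure $O(\tau_1^2)$. By Fubini's theorem, after a small rotation $q\mapsto aq$ the set $\{|J^*+i|\leq2\tau_1\}\cap B(0,b+4)$ has volume $O(\tau_1^2)$. Since $\nabla J^*$ is moderate, the observation applies to $\{|J^*+i|\leq\tau_1\}\cap B(0,b+3)$, for a suitable power $\tau_1$ of $\rho$.

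Next, let $\mu$ be the coordinate of $J^*$. It is moderate, along with its derivatives up to order three, where $|J^*+i|\geq\tau_1/2$. After a translation by $a_1+a_2j$, the value of $D_{J^*}$ at the image of $q$ becomes
$$1-(\bar z_2+\bar a_2)\,\partial_1\mu(q)+(\bar z_1+\bar a_1)\,\partial_2\mu(q).$$
If this number has modulus at most $1/2$ for some small translation, then $|\partial_1\mu(q)|+|\partial_2\mu(q)|\geq1/C$. So the small translations for which it has modulus at most $2\tau_2$ form a set of measure $O(\tau_2^2)$. We argue as before, with a power $\tau_2\leq\tau_1/2$ of $\rho$.

Let us keep the names $J^*$ and $\mathcal B$ after the two motions, and let us add the new balls to $\mathcal B$. We still have $\|\mathcal B\|_s\to0$, the reciprocals of the radii are moderate, and the centers lie outside $K[3\delta]$. On
$$\Omega_0=B(0,b+2)\setminus\bigcup\mathcal B$$
the defect of $J^*$ is negligible, while $\mu$, its derivatives up to order three and $1/D_{J^*}$ are moderate. We abbreviate $\Phi=\Phi_{J^*}$ and $\Gamma=\Gamma_{J^*}$, and we fix a power $R$ of $1/\rho$ with $|\Gamma|\leq R$ on $\Omega_0$. By \eqref{jacobian}, $\Phi$ is a local diffeomorphism on $\Omega_0$ and $(d\Phi)^{-1}$ is moderate.

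We endow $\Omega_0$ with the integrable complex structure for which $\Phi$ is holomorphic. In the local coordinates $w$, the function $\mu$ becomes a function $g(w)$ with moderate derivatives up to order three. By \eqref{hodograph}, $\bar\partial g$ is negligible.

\emph{A plurisubharmonic function.} Let $\chi:\hh\to[0,1]$ be smooth, with moderate derivatives up to order two. We require it to equal $1$ on the doubled balls of $\mathcal B$ and for $|q|\geq b+1$, and to vanish at the points of $B(0,b)$ outside the tripled balls. For small $\rho$ it vanishes on $K[2\delta]$.

The distance between $\{\chi<1\}$ and the complement of $\Omega_0$ is at least a power of $\rho$. By the inverse function theorem, each point of $\{\chi<1\}$ is the center of a coordinate ball in $\Omega_0$ whose radius is a power of $\rho$. By interpolation between $\bar\partial g$ and its second derivatives, the first derivatives of $\bar\partial g$ are also negligible on $\{\chi<1\}$.

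Let $\alpha\geq0$ be a smooth radial function on $\cc$, with integral $1$, that is positive exactly on the open unit disk. Let $\phi$ be the convolution of $\alpha$ with $\log|\zeta|$, minus $\log|\zeta|$. Then $\phi\geq0$, $\phi$ vanishes for $|\zeta|\geq1$, and $\phi(\zeta)=\log^+(1/|\zeta|)+O(1)$. Away from the origin, its Laplacian is $2\pi\alpha$. For $0<h<\min\{c,1\}$ and $y_1,\ldots,y_n\in\cc$, let $Z_l$ be the finite set of all $a\in h(y_l+\zz[i])$ such that
$$\dist(a,P_l(G))>2c,\qquad|a|\leq1+\max_{|x|\leq2R}|P_l(x)|.$$
We set
$$P=\prod_l\prod_{a\in Z_l}(P_l-a),\qquad\Theta=\sum_l\sum_{a\in Z_l}\phi\left(\frac{P_l-a}h\right)$$
and $M=\{|x|<2R,\ P\neq0\}$. The function $\Theta$ is smooth, nonnegative and plurisubharmonic on $M$. It vanishes on $\mathcal U$ and it tends to $+\infty$ at the zeros of $P$. By \eqref{spanning}, its Levi form is at least $C^{-1}h^{-2}|v|^2$ on $M\cap Y$.

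On the other hand, the second derivatives of $\chi\circ\varpi$ are moderate on $M$ and vanish outside $Y$. We fix $h$ to be a power of $\rho$ so high that
$$\Xi=\Theta+L\,\chi\circ\varpi$$
is plurisubharmonic on $M$ for all $L\in[0,1/\rho]$ and all choices of the $y_l$.

By averaging over the $y_l$, we may assume that the points $q\in\Omega_0$ with
$$\min_l\dist\left(P_l(\Gamma(q))/h-y_l,\zz[i]\right)\leq2\tau_3$$
form a set of volume $O(\tau_3^2)$. For a suitable power $\tau_3$ of $\rho$, the points of $\{\chi<1\}$ where this minimum is at most $\tau_3$ are then covered by a family $\mathcal B''$ with $\|\mathcal B''\|_s\to0$. At the other points of $\{\chi<1\}$ we have $\Theta\circ\Gamma\leq C\log(1/\rho)$. We take for $L$ a constant multiple of $\log(1/\rho)$, so large that $\Theta\circ\Gamma\leq L-6$ there. The set
$$K_0=\{q\in B(0,b):\chi(q)=0,\ \Theta(\Gamma(q))\leq L-6\}$$
contains $K$, by \eqref{smallmotion}. Its complement in $B(0,b)$ is covered by $\mathcal B''$ and by the tripled balls of $\mathcal B$. These balls form the family $\mathcal B'$ of the statement.

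We notice that $|P_l-a|\geq he^{-L}/C$ on $\{\Xi\leq L+1\}$, for all $l$ and all $a\in Z_l$. Hence the derivatives of $\Xi$ up to order two are moderate on that set.

\emph{Solving the equation.} Let
$$\xi=\Xi\circ\Gamma+|\Phi|^2/R^2,\qquad D=\{q\in\Omega_0:\xi(q)<L\},$$
where $\xi=+\infty$ if $P\circ\Gamma=0$. Since $\chi<1$ on $D$, this set is relatively compact in $\Omega_0$. The Levi form of $\Xi(w,g(w))$ on a vector $v$ equals the Levi form of $\Xi$ on $(v,\partial g(v))$, plus terms that contain $\bar\partial g$, $\partial\bar\partial g$ or their conjugates. These terms are negligible. So, for small $\rho$, the function $\xi$ is strictly plurisubharmonic on $D$, and $1/(L-\xi)$ is a strictly plurisubharmonic exhaustion of $D$.

Theorem \ref{hormander} provides a function $u$ on $D$, negligible in $L^2$, such that $\mu-u$ is holomorphic in the coordinates $w$. Each point of $\{\xi\leq L-1\}$ is the center of a coordinate ball in $D$ whose radius is a power of $\rho$. The Laplacian of $u$ on that ball equals that of $g$, so it is negligible. By the interior estimates for the Laplacian, $u$ and $\nabla u$ are negligible on $\{\xi\leq L-1\}$.

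Multiplying $u$ by a cutoff function of $\xi$, we obtain a function $u_1$ that is negligible in $C^1$, has compact support in $D$ and equals $u$ on $D_1=\{\xi<L-2\}$. The map
$$\Psi(q)=\varpi(\Phi(q),\mu(q)-u_1(q)),$$
extended by the identity outside $D$, is negligibly close to the identity in $C^1$. It is therefore a diffeomorphism of $\hh$ preserving $D$. We define $J'$ as the structure with coordinate $(\mu-u_1)\circ\Psi^{-1}$ on $D$, and as $J^*$ elsewhere. Then $J'-J^*$ is negligible in $C^1$, and $\Gamma_{J'}\circ\Psi=(\Phi,\mu-u_1)$ on $D$. The graph $X$ of $J'$ over $\Psi(D_1)$ is locally the graph of a holomorphic function of $w$. By lemma \ref{graph}, $J'$ is integrable and $D_{J'}\neq0$ on $\Psi(D_1)$.

On the closure of $D_1$, the difference $\Xi\circ\Gamma_{J'}\circ\Psi-\Xi\circ\Gamma$ is negligible. On $\partial D_1$ we have $\Xi\circ\Gamma\geq L-3$. It follows that $X\cap\{\Xi<L-4\}$ is closed in $\{\Xi<L-4\}$. By lemma \ref{rational}, the set $X\cap\{\Xi\leq L-5\}$ is compact and rationally convex. If $K'$ is its image under $\varpi$, then $(J',K')$ is a Runge pair.

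Finally, let $q\in K_0$. Then $\xi(q)\leq L-5$ and $\Psi^{-1}(q)$ is negligibly close to $q$. Hence $q\in\Psi(D_1)$ and $\Xi(\Gamma_{J'}(q))<L-5$, so that $q$ is an interior point of $K'$. For small $\rho$, this and \eqref{smallmotion} prove both statements.
\end{proof}

\section{Constructing the new structures}\label{sectionconstruction}

We now have everything needed for our approximation theorem.

\begin{theorem}\label{runge}
Let $(J_0,K_0)$ be a Runge pair and let $\varepsilon>0$. Then there exist a closed set $\Lambda\subset\hh\setminus K_0$ with $\mathcal H^s(\Lambda)=0$ and a real analytic OCS $J$ on $\hh\setminus\Lambda$ such that $\|J-J_0\|_{C^1(K_0)}<\varepsilon$. Moreover, the graph of $J$ is not contained in any algebraic surface.
\end{theorem}

\begin{proof}
We construct Runge pairs $(J_n,K_n)$ by induction. Given $(J_{n-1},K_{n-1})$, we choose in the open set $\varpi^{-1}(\hh\setminus K_{n-1})$ a finite set $F_n$ on which $\varpi$ is injective and which lies on no algebraic surface of degree at most $n$. The last property persists under small perturbations of $F_n$.

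We modify $J_{n-1}$ in small disjoint balls about the points of $\varpi(F_n)$, so that it is constant near each of these points and its graph contains $F_n$. The union of a rationally convex set and a finite set is rationally convex: it suffices to add to a polynomial vanishing at $x$ a small generic affine function vanishing at $x$. Hence the modified structure and $K_{n-1}\cup\varpi(F_n)$ form a Runge pair. We let $(J_n,K_n)$ be the result of theorem \ref{extension} applied to this pair, with $b\geq n$ and with an error $\varepsilon_n<2^{-n}\varepsilon$.

The set $\Omega=\bigcup_nK_n$ is open, and the $J_n$ converge in $C^1$ on each compact subset of $\Omega$. The limit $J$ has zero defect and $\|J-J_0\|_{C^1(K_0)}<\varepsilon$. It is real analytic by lemma \ref{graph}, applied after a motion near the points where $J=-i$. Let $\Lambda=\hh\setminus\Omega$. For every $n$, the set $\Lambda\cap B(0,n)$ is covered by balls whose radii have sum of $s$th powers less than $\varepsilon_n$. Hence $\mathcal H^s(\Lambda)=0$.

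If the $\varepsilon_n$ decrease fast enough, then the graph of $J$ contains, for every $n$, a perturbation of $F_n$ that lies on no surface of degree at most $n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
After an arbitrarily small change, the units $I_l$ are distinct and different from $-i$. Let $\mu_l$ be their coordinates. Let $J_0:\hh\to\s$ be a smooth map equal to $I_l$ near $K_l$ for each $l$, and let $K=\bigcup_lK_l$. Then $D_{J_0}=1$ on $K$ and
$$\Gamma_{J_0}(K)=\bigcup_l\big((1+\mu_lj)K_l\big)\times\{\mu_l\}.$$
Let $(w^0,\mu^0)$ lie outside this set. If $\mu^0$ differs from all the $\mu_l$, then $\mu-\mu^0$ has no zeros in it. If $\mu^0=\mu_l$, we choose a complex affine function $P(w)$ that vanishes at $w^0$ and has no zeros in the convex set $(1+\mu_lj)K_l$. For large $T$, the polynomial $P(w)+T(\mu-\mu_l)$ has no zeros in $\Gamma_{J_0}(K)$. Thus $(J_0,K)$ is a Runge pair, and theorem \ref{runge} applies. The resulting structure is not standard, because the graph of a standard structure lies in a plane or in a quadric \cite{viaclovsky}.
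\end{proof}

\begin{proof}[Proof of corollary \ref{density}]
Let $J:\hh\to\s$ be measurable. For each $n$ there exist finitely many disjoint closed cubes and a map into $\s$, constant on each cube, which is defined and differs from $J$ by less than $1/n$ at all points of $B(0,n)$ outside a set of volume $2^{-n}$. We apply theorem \ref{main} to these data, with $\varepsilon=1/n$. The structures thus obtained converge to $J$ almost everywhere, by the Borel--Cantelli lemma.
\end{proof}

Our last result shows that the existence of a thin singular set places no restriction on the local behavior of an OCS that could be detected in the $C^1$ norm.

\begin{corollary}\label{germs}
Let $J_0$ be an OCS defined near a point of $\hh$. Then, on some compact neighborhood of that point, $J_0$ is the $C^1$ limit of a sequence of OCSs, each defined on the complement of a closed set $\Lambda\subset\hh$ with $\mathcal H^s(\Lambda)=0$.
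\end{corollary}

\begin{proof}
After a motion, the point is the origin and $J_0(0)=i$, so that $D_{J_0}(0)=1$. Multiplying the coordinate of $J_0$ by a cutoff function, we may assume $J_0$ to be smooth on $\hh$. By lemma \ref{graph}, the graph of $J_0$ near the origin is the graph of a holomorphic function of $w$. Its part over a small closed ball is polynomially convex, hence rationally convex. The image of this part under $\varpi$ forms a Runge pair with $J_0$, and we apply theorem \ref{runge}.
\end{proof}

Corollary \ref{germs} applies, in particular, to the push-forward of $\jj$ by a regular function $f$, near $f(q_0)$, whenever $q_0\notin\rr$ and the differential $v\mapsto vA_1+(q_0v-v\bar q_0)A_2$ is invertible. For instance, the structures of \cite{twistor} that require the removal of a solid paraboloid are local limits of structures whose singular sets have dimension at most $s<3$.

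\end{document}
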